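# Global homotopy theory of algebras in ∗-modules and S-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böhme showed that ∗-modules and their monoids model global spaces and global $A_\infty$-spaces, and he left the commutative case open. We prove that commutative monoids in ∗-modules have a global model structure that is Quillen equivalent to ultra-commutative monoids. The model structure exists for algebras over every operad, and the Quillen equivalence holds for every topological operad. The same argument gives global model structures on EKMM $S$-modules and commutative $S$-algebras, Quillen equivalent to orthogonal spectra and ultra-commutative ring spectra. We also obtain $G$-global versions for every compact Lie group $G$.

## 1. Introduction

Let $\mathcal L$ be the monoid of linear isometric self-embeddings of $U=\mathbb R^\infty$, and let $\mathcal L(\bullet)$ be the linear isometries operad.

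### Known results

- Schwede [S2] constructed a global model structure on $\mathcal L$-spaces, Quillen equivalent to orthogonal spaces.
- Böhme [Bö, Theorems 3.8 and 4.6] transported it to ∗-modules, and lifted the model structures and Quillen equivalences to associative monoids. He left open whether his model structure lifts to commutative monoids.
- On the orthogonal side, Schwede [S1] constructed global model structures on ultra-commutative monoids and ultra-commutative ring spectra. These are the commutative monoids in orthogonal spaces and orthogonal spectra. Barrero [Ba] treated all operads in orthogonal spaces.
- Lenz and Schröter [LS] proved a commutative, $G$-global comparison for a simplicial analogue of ∗-modules and for finite groups. For actual ∗-modules they list both the commutative case and the case of general $G$ as open.
- Non-global comparisons are due to Lind [Li] for spaces, and to Mandell and May [MM] for spectra, both non-equivariantly and for one group at a time.

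I know of no earlier global model structure on $S$-modules.

### New results

Fix a compact Lie group $G$. We treat two settings at once. All objects carry a continuous $G$-action.

| | $\mathcal C$ | $\mathcal N$ | $\mathcal M\subset \mathcal N$ | $\mathbf 1$ |
|---|---|---|---|---|
| unstable | orthogonal spaces | $\mathcal L$-spaces | ∗-modules | $*$ |
| stable | orthogonal spectra | $\mathbb L$-spectra | $S$-modules | $S$ |

We write $\boxtimes$ for the box or smash product in each category. On $\mathcal N$, let $J=\mathbf 1\boxtimes-$, and let $F$ be its right adjoint. "Global" means $G$-global; the definitions are in §2 and §5. Ordinary global homotopy theory is the case $G=1$.

**Theorem A.** *In either setting, let $\mathcal P$ be any operad in $\mathcal M$. Then $\mathrm{Alg}_{\mathcal P}(\mathcal M)$ has a cofibrantly generated, right proper model structure. The weak equivalences are the global equivalences, and $f$ is a fibration if and only if $Ff$ is a global fibration.*

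In the unstable setting with $G=1$, these are the classes created in Böhme's model structure.

Let $N:\mathcal C\to\mathcal M$ be the strong symmetric monoidal functor of Lind, respectively Mandell–May, with right adjoint $N^\#$. Böhme denotes it by $\mathbb Q_*$. Call an object of $\mathcal C$ *closed* if its structure maps are closed embeddings.

**Theorem B.** *In either setting, let $\mathcal O$ be an operad in $\mathcal C$ with all $\mathcal O(n)$ closed, for example any operad in $G$-spaces. Then*
$$N:\mathrm{Alg}_{\mathcal O}(\mathcal C)\rightleftarrows \mathrm{Alg}_{N\mathcal O}(\mathcal M):N^\#$$
*induces an equivalence of the $\infty$-categorical localizations at the global equivalences. It is a Quillen equivalence whenever the global equivalences and positive fibrations form a model structure on $\mathrm{Alg}_{\mathcal O}(\mathcal C)$.*

For $G=1$, that model structure exists for every operad in the unstable setting [Ba, Theorem I]. In the stable setting it exists for the trivial and commutative operads [S1, Proposition 4.3.33 and Theorem 5.4.3]. We do not construct it in other cases, and the first assertion of Theorem B does not need it.

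**Theorem C.** *In the unstable setting, let $\mathcal O$ be an operad in $G$-spaces. The $(\mathcal O\times\mathcal L(\bullet))$-algebras in $G$-spaces have a model structure given by the global equivalences and global fibrations. The adjunction $(J,F)$ is a Quillen equivalence between it and $\mathrm{Alg}_{\mathcal O}(\mathcal M)$.*

**Corollary D.** *Let $G=1$.*

1. *Böhme's model structure lifts to commutative monoids in ∗-modules. The result is Quillen equivalent to ultra-commutative monoids, and to spaces with an action of $\mathcal L(\bullet)$. Each functor $(-)^{\boxtimes n}/\Sigma_n$ takes acyclic cofibrations of ∗-modules to global equivalences.*
2. *The $S$-modules have a monoidal global model structure, and $N$ is a Quillen equivalence to it from the positive global model structure on orthogonal spectra.*
3. *Commutative $S$-algebras have a global model structure, Quillen equivalent to ultra-commutative ring spectra. The $E_\infty$ ring spectra over $\mathcal L(\bullet)$ have the same localization at the global equivalences.*

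Part 1 answers Böhme's question. Theorems A and B for the commutative operad answer the $G$-global question of [LS], in its version for compact Lie groups.

There are two main ingredients. First, the tensor algebra of a universe gives a lax symmetric monoidal fibrant replacement functor (§3). Second, an explicit homotopy compares $N$ with evaluation at $\mathbb R^\infty$, or with spectrification, on *every* object (Lemma 5.1). That comparison was known for cofibrant objects [S2, Proposition 3.7], [Li], [MM].

The idea of enlarging a faithful representation to a complete universe appears in [S1], with symmetric algebras. The use of monoidal fibrant replacements to lift model structures follows Quillen's path object argument, as in [BM].

## 2. Set-up

Spaces are compactly generated weak Hausdorff. We write $K\cdot X$ for the tensor with an unbased space, that is, $K\times X$ or $K_+\wedge X$. The symbol $\otimes$ is reserved for vector spaces. An *h-cofibration* is a map with the homotopy extension property.

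In §2.2 and §2.3 we suppress $G$. The constructions there are continuous, so they pass to $G$-objects.

### 2.1. Universes

A *universe* is a real inner product space of countably infinite dimension. We write $\mathbf L(\mathcal V,\mathcal W)$ for the space of linear isometric embeddings. A family $f_k$ of embeddings parametrized by a compact Hausdorff space is continuous if and only if each $k\mapsto f_k(v)$ is a continuous map into a finite-dimensional subspace. Hence tensor products and countable direct sums of embeddings are continuous operations.

Let $H$ be a compact Lie group. By an *$H$-universe* we mean any universe with a continuous linear isometric $H$-action. It is an orthogonal sum of irreducible representations [S2, Appendix A]. It is *complete* if every irreducible occurs infinitely often. Completeness is preserved by restriction to closed subgroups.

Any two complete $H$-universes are isomorphic, and the space of equivariant embeddings between them is contractible [LMS, II.1.5]. Therefore:

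**(U)** Every equivariant embedding between complete $H$-universes is homotopic, through equivariant embeddings, to an isomorphism.

### 2.2. Objects of $\mathcal N$ as functors of a universe

All universes are isomorphic to $U$. So an $\mathcal L$-space is the same as a continuous functor $\mathcal V\mapsto X[\mathcal V]$ from universes to spaces. For uniformity of notation, put $X(\mathcal V,V)=X[\mathcal V]$ for every finite-dimensional $V\subset\mathcal V$.

In the stable setting, let $\mathrm{Th}(\mathcal V,V;\mathcal W,W)$ be the Thom space of the vector bundle with fibre $W-fV$ over $\{f\in\mathbf L(\mathcal V,\mathcal W): fV\subset W\}$. By the construction of the twisted half-smash product [EKMM, Appendix A], an $\mathbb L$-spectrum amounts to the following data.

- For each universe $\mathcal V$, a spectrum $X[\mathcal V]$ in the sense of [LMS]. It has spaces $X(\mathcal V,V)$ and structure maps $\sigma$ whose adjoints $X(\mathcal V,V)\to\Omega^{W-V}X(\mathcal V,W)$ are homeomorphisms.
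- For $f\in\mathbf L(\mathcal V,\mathcal W)$, based maps $f_*:X(\mathcal V,V)\to X(\mathcal W,fV)$ that are functorial in $f$ and commute with $\sigma$.

These data are required to make the maps
$$\mathrm{Th}(\mathcal V,V;\mathcal W,W)\wedge X(\mathcal V,V)\to X(\mathcal W,W),\qquad (f,w)\wedge x\mapsto\sigma(w\wedge f_*x)$$
continuous.

In both settings, $X\mapsto X(\mathcal V,V)$ is corepresented by an object $E_{\mathcal V,V}$. Unstably, $E_{\mathcal V,V}[\mathcal W]=\mathbf L(\mathcal V,\mathcal W)$. Stably, $E_{\mathcal V,V}[\mathcal W]$ is the spectrification of $W\mapsto \mathrm{Th}(\mathcal V,V;\mathcal W,W)$. These formulas also define objects of $\mathcal N$ when $\mathcal V$ is finite-dimensional, and $E_{0,0}=\mathbf 1$.

### 2.3. Products

We use the following facts from [EKMM, I.5–I.8 and II.1–II.2] and [BCS, §4].

**(P1)** Morphisms $X\boxtimes Y\to Z$ correspond to *pairings*
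$$X(\mathcal V,V)\times Y(\mathcal W,W)\to Z(\mathcal V\oplus\mathcal W,V\oplus W)$$
that commute with the maps $f_*$ in both variables. Unstably, a pairing does not depend on $V$ and $W$. Stably, it factors through the smash product and commutes with $\sigma$ in both variables.

This restates the definition of $\boxtimes$, because $\mathcal L(2)$ is the free $\mathcal L$-space on any isomorphism $U^2\cong U$. The same description holds for three factors. The associativity and symmetry isomorphisms correspond to those of $\oplus$. For universes $\mathcal V,\mathcal W$ one has
$$E_{\mathcal V,V}\boxtimes E_{\mathcal W,W}\cong E_{\mathcal V\oplus\mathcal W,V\oplus W}.\tag{1}$$

**(P2)** A pairing out of $(\mathbf 1,X)$ is determined by its values on the pairs $(1,x)$, where $1\in\mathbf 1(\mathcal V,0)$ is the canonical point. The unit map $\lambda:JX\to X$ sends $(1,x)$ to the image of $x$ under the inclusion $\mathcal W\to\mathcal V\oplus\mathcal W$.

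**(P3)** The category $\mathcal M$ consists of the objects for which $\lambda$ is invertible. It is bicomplete and closed symmetric monoidal, and its colimits and tensors are formed in $\mathcal N$. The functor $J:\mathcal N\to\mathcal M$ is strong symmetric monoidal, left adjoint to $F$, and right adjoint to the inclusion. The map $F\lambda:FJX\to FX$ is an isomorphism.

The object $\mathbf 1$ is the quotient of $E_{U,0}$ by the precomposition action of $\mathcal L$. So (1) gives
$$(FX)(\mathcal V,V)=\mathrm{map}(\mathbf 1\boxtimes E_{\mathcal V,V},X)=X(U\oplus\mathcal V,V)^{\mathcal L},\tag{2}$$
where $\mathcal L$ acts on the summand $U$. The adjoint $\bar\lambda:X\to FX$ of $\lambda$ is induced by the inclusion $\mathcal V\to U\oplus\mathcal V$.

### 2.4. Global equivalences and fibrations

An *index* $s=(H,\rho,\mathcal V,V)$ consists of a compact Lie group $H$, a continuous homomorphism $\rho:H\to G$, a faithful $H$-universe $\mathcal V$, and a finite-dimensional subrepresentation $V\subset\mathcal V$. It is *complete* if $\mathcal V$ is. For $X\in\mathcal N$, put
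$$X_s=X(\mathcal V,V)^H,$$
where $H$ acts diagonally through $\rho$ and through $\mathcal V$. This functor is corepresented by $E_s=(G\cdot E_{\mathcal V,V})/H$.

A *morphism of indices* $s\to t=(H,\rho,\mathcal W,W)$ is an equivariant embedding $f:\mathcal V\to\mathcal W$ with $fV=W$. It induces a map $X_s\to X_t$. Every index maps to a complete one.

A morphism $p:X\to Y$ in $\mathcal N$ is

- a *global equivalence* if $p_s$ is a weak equivalence for all complete $s$;
- a *level equivalence* or *level fibration* if $p_s$ is a weak equivalence, respectively a Serre fibration, for all $s$;
- a *global fibration* if it is a level fibration and $X_s\to Y_s\times_{Y_t}X_t$ is a weak equivalence for every $s\to t$.

We call $X$ *local* if all the maps $X_s\to X_t$ are weak equivalences. In the unstable setting with $G=1$, these are the notions of [S2, §1], where local objects are called injective.

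**Lemma 2.1.**

(a) *A morphism $s\to t$ of complete indices induces a homotopy equivalence $X_s\to X_t$ for every $X$.*

(b) *The maps $\bar\lambda:X\to FX$ and $\lambda:JX\to X$ and the adjunction unit $X\to FJX$ are global equivalences. Hence $F$ and $J$ preserve and reflect global equivalences.*

(c) *A level fibration between local objects is a global fibration.*

(d) *A global equivalence is a level equivalence if it is a global fibration, or if its source and target are local.*

*Proof.* (a) Apply (U) to the orthogonal complements of $V$ and $W$. This deforms the morphism, relative to $V$, to an isomorphism.

(b) Let $s$ be complete and let $t=(H,\rho,U\oplus\mathcal V,V)$. By (2) there are maps
$$X_s\xrightarrow{\bar\lambda}(FX)_s\xrightarrow{\ r\ }X_t\xrightarrow{\bar\lambda}(FX)_t,$$
where $r$ is the inclusion of the $\mathcal L$-fixed points. The composite $r\bar\lambda$ is induced by $s\to t$.

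We claim that $\bar\lambda r$ is also induced by $s\to t$. The two maps in question come from the two summand inclusions $i_1,i_2:U\to U\oplus U$. Choose an isomorphism $\gamma:U\to U\oplus U$. Since $\gamma^{-1}i_k\in\mathcal L$, every $\mathcal L$-fixed point $x$ satisfies
$$(i_k\oplus\mathcal V)_*x=(\gamma\oplus\mathcal V)_*x\qquad(k=1,2).$$
This proves the claim.

By (a) and the two-out-of-six property, $\bar\lambda$ is a global equivalence. The other statements follow because $F\lambda$ is invertible, $\bar\lambda_X\circ\lambda=F\lambda\circ\bar\lambda_{JX}$, and $\bar\lambda_X$ is the unit followed by $F\lambda$.

(c) The projection $Y_s\times_{Y_t}X_t\to X_t$ is a weak equivalence by right properness of spaces. Now use two-out-of-three.

(d) Given $s$, choose $s\to t$ with $t$ complete. In both cases the square comparing $p_s$ with the weak equivalence $p_t$ is homotopy cartesian. ∎

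## 3. A monoidal fibrant replacement

For a universe $\mathcal V$, let
$$T\mathcal V=\bigoplus_{k\ge1}\mathcal V^{\otimes k}.$$
This is a continuous functor, and $T\mathcal V$ naturally contains $\mathcal V$ as its first summand.

Applying $T$ to the two inclusions into $\mathcal V\oplus\mathcal W$ gives embeddings with orthogonal images, because the summand $k=0$ is omitted. So we obtain a natural embedding
$$\mu:T\mathcal V\oplus T\mathcal W\to T(\mathcal V\oplus\mathcal W).$$
It is associative and symmetric, and it is the identity on $\mathcal V\oplus\mathcal W$.

**Lemma 3.1.** *If $\mathcal V$ is a faithful $H$-universe, then $T\mathcal V$ is complete.*

*Proof.* Descending chains of closed subgroups of $H$ stabilize. So $\mathcal V$ contains a finite-dimensional faithful subrepresentation $V\neq0$. As $V$ is self-dual, every irreducible representation occurs in some $V^{\otimes k}$ with $k\geq 0$ [BtD, III.4.4]. Since $V\otimes V$ has a trivial summand, it then occurs in $V^{\otimes(k+2j)}$ for all $j\geq 0$. ∎

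Define $R:\mathcal N\to\mathcal N$ by
$$(RX)(\mathcal V,V)=X(T\mathcal V,V),$$
with $f$ acting by $(Tf)_*$. Stably, the structure maps are those of $X[T\mathcal V]$. The continuity condition holds because $T$ induces continuous maps
$$\mathrm{Th}(\mathcal V,V;\mathcal W,W)\to\mathrm{Th}(T\mathcal V,V;T\mathcal W,W).$$
The inclusions $\mathcal V\subset T\mathcal V$ define a natural morphism $\eta:X\to RX$.

**Proposition 3.2.** *For every $X$, the map $\eta$ is a global equivalence, and both $RX$ and $FRX$ are local.*

*Proof.* The statements about $\eta$ and $RX$ follow from Lemmas 3.1 and 2.1(a).

By (2),
$$(FRX)_s=X(T(U\oplus\mathcal V),V)^{\mathcal L\times H}.$$
Sort tensor words by the number $j$ of letters from $U$. This gives a decomposition, natural in both $U$ and $\mathcal V$,
$$T(U\oplus\mathcal V)\cong\bigoplus_{j\ge0}U^{\otimes j}\otimes T_j\mathcal V,$$
where $T_0\mathcal V=T\mathcal V$ and $T_j\mathcal V=(\mathbb R\oplus T\mathcal V)^{\otimes(j+1)}$ for $j\geq1$. Each $T_j\mathcal V$ has $T\mathcal V$ as a summand, so it is a complete $H$-universe.

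Let $f:s\to t$ be a morphism of indices. By (U), choose for each $j$ a path of equivariant embeddings from $T_jf$ to an isomorphism. For $j=0$, choose it constant on $V$, as in Lemma 2.1(a). Tensor these paths with $U^{\otimes j}$ and take their direct sum.

The result is a path of $(\mathcal L\times H)$-equivariant embeddings, constant on $V$, from $T(U\oplus f)$ to an isomorphism. Hence $(FRX)_s\to(FRX)_t$ is homotopic to a homeomorphism. ∎

For $X\in\mathcal M$, put $\widehat X=JRX$.

**Proposition 3.3.** *The functor $X\mapsto\widehat X$ on $\mathcal M$ is lax symmetric monoidal. The map $X\cong JX\to\widehat X$ is a monoidal transformation and a global equivalence, and $F\widehat X$ is local.*

*Proof.* Define $RX\boxtimes RY\to R(X\boxtimes Y)$ by the pairing
$$X(T\mathcal V,V)\times Y(T\mathcal W,W)\to(X\boxtimes Y)(T\mathcal V\oplus T\mathcal W,V\oplus W)\xrightarrow{\mu_*}(X\boxtimes Y)(T(\mathcal V\oplus\mathcal W),V\oplus W),$$
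whose first map is the universal pairing. By (P1), this is associative and symmetric because $\mu$ is.

Take $\eta:\mathbf 1\to R\mathbf 1$ as the unit. The composite
$$\mathbf 1\boxtimes RX\to R\mathbf 1\boxtimes RX\to R(\mathbf 1\boxtimes X)\xrightarrow{R\lambda}RX$$
sends $(1,x)$ to the image of $x$ under $T\mathcal W\to T(\mathcal V\oplus\mathcal W)$. By (P2), it equals $\lambda_{RX}$, which is the unit condition.

The transformation $\eta$ is monoidal because $\mu$ is the identity on $\mathcal V\oplus\mathcal W$. Applying the strong symmetric monoidal functor $J$ gives the monoidal assertions. The others follow from Proposition 3.2, Lemma 2.1(b) and $FJRX\cong FRX$. ∎

## 4. The model structures

### 4.1. A transfer lemma

Let $i_k:\partial D^k\to D^k$ and $j_k:D^k\times 0\to D^k\times[0,1]$ be the inclusions. For a morphism of indices $f:s\to t$, let $c_f:E_t\to Z_f$ be the inclusion into the mapping cylinder of $f^*:E_t\to E_s$. Write $\square$ for the pushout product, and put
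$$\mathcal I=\{i_k\cdot E_s\},\qquad \mathcal I'=\{j_k\cdot E_s\}\cup\{i_k\,\square\, c_f\}.$$
Here $k\geq 0$, and $s$ and $f$ run through representatives of isomorphism classes. This is the standard mapping cylinder device, as in [S1, S2].

The maps with the right lifting property against $\mathcal I$ are the level fibrations that are level equivalences.

The map $c_f$ attaches the cells $i_0\cdot E_s$ and $i_1\cdot E_t$. So every map in $\mathcal I'$ is a relative $\mathcal I$-cell complex. Also, for a level fibration $X\to Y$, the map
$$\mathrm{map}(Z_f,X)\to\mathrm{map}(Z_f,Y)\times_{Y_t}X_t$$
is a Serre fibration, and it is weakly equivalent to $X_s\to Y_s\times_{Y_t}X_t$. Hence the maps with the right lifting property against $\mathcal I'$ are exactly the global fibrations.

**Lemma 4.1.** *Let $\mathcal A$ be a bicomplete category, and let $\Phi:\mathcal A\to\mathcal N$ have a left adjoint $\mathbb P$. Assume:*

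1. *The sources of the maps in $\mathbb P\mathcal I$ and $\mathbb P\mathcal I'$ are small with respect to relative $\mathbb P\mathcal I$-cell complexes.*
2. *Each diagonal has a factorization $A\to A^{[0,1]}\to A\times A$ that $\Phi$ takes to the usual path object of $\Phi A$.*
3. *There are a functor $A\mapsto\widehat A$ and a natural map $A\to\widehat A$ that $\Phi$ takes to a global equivalence with local target.*

*Then $\mathcal A$ has a cofibrantly generated, right proper model structure. Its weak equivalences and fibrations are the maps that $\Phi$ takes to global equivalences and global fibrations.*

*Proof.* We apply the recognition theorem [Ho, 2.1.19] to $\mathbb P\mathcal I$ and $\mathbb P\mathcal I'$. By the discussion above and Lemma 2.1(d), these sets detect the acyclic fibrations and the fibrations. Relative $\mathbb P\mathcal I'$-cell complexes are relative $\mathbb P\mathcal I$-cell complexes. So it remains to show that a map $j:A\to B$ with the left lifting property against all fibrations is a weak equivalence.

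Write $A_s$ for $(\Phi A)_s$. Form the mapping path object
$$Z=\widehat B^{[0,1]}\times_{\widehat B}\widehat A,$$
and let $q:Z\to\widehat B$ be evaluation at the free end. For each index $s$, the map $q_s$ is a Serre fibration and $Z_s\to\widehat A_s$ is a homotopy equivalence. So $\Phi Z$ is local, and $q$ is a fibration by Lemma 2.1(c). Its base change $P=B\times_{\widehat B}Z\to B$ is then a fibration too.

Constant paths give a factorization $A\to P\to B$ of $j$. For complete $s$, the map $P_s\to Z_s$ is a base change of the weak equivalence $B_s\to\widehat B_s$ along a Serre fibration, so it is a weak equivalence. The composite
$$A_s\to P_s\to Z_s\to\widehat A_s$$
is a weak equivalence by assumption 3. Hence $A\to P$ is a weak equivalence.

Lifting $j$ against $P\to B$ exhibits $j$ as a retract of $A\to P$. So $j$ is a weak equivalence. Right properness follows from that of spaces, by evaluating at complete indices. ∎

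### 4.2. Cell attachments

We recall the filtration of Elmendorf and Mandell [EM, §12], in the form of [WY, Propositions 4.3.17 and 5.3.2]. Let $\mathcal O$ be an operad in a bicomplete closed symmetric monoidal category. Every $\mathcal O$-algebra $A$ has an enveloping operad $\mathcal O_A$ with the following properties.

**(E1)** $\mathcal O_A(0)=A$. If $A$ is initial, then $\mathcal O_A=\mathcal O$. The functors $A\mapsto\mathcal O_A(m)$ preserve filtered colimits.

**(E2)** Let $A\to B$ be a cobase change of the free algebra map on a morphism $f$. Then $\mathcal O_A(m)\to\mathcal O_B(m)$ is the composite of a sequence whose $n$-th map, for $n\geq1$, is a cobase change of
$$\mathcal O_A(m+n)\boxtimes_{\Sigma_n}f^{\square n}.$$

Suppose that the category is tensored over spaces, compatibly with $\boxtimes$, and that $f=i_k\cdot E$. Then the map displayed in (E2) is obtained from $\partial((D^k)^n)\subset(D^k)^n$ by applying the functor
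$$K\mapsto\big(K\cdot(\mathcal O_A(m+n)\boxtimes E^{\boxtimes n})\big)/\Sigma_n.$$
The boundary inclusion is equivariantly the inclusion of the base of a cone, so it is an h-cofibration of $\Sigma_n$-spaces. The functor preserves colimits and tensors, hence h-cofibrations. Taking $m=0$ gives:

**(E3)** A transfinite composite of cobase changes of free algebra maps on maps of the form $i_k\cdot E$ is an h-cofibration of underlying objects.

**Proof of Theorem A.** The category $\mathcal A=\mathrm{Alg}_{\mathcal P}(\mathcal M)$ is bicomplete, with limits and filtered colimits formed in $\mathcal M$. Let $\Phi$ be the forgetful functor followed by $F$. Its left adjoint sends $X$ to the free algebra on $JX$. We check the three assumptions of Lemma 4.1.

1. By (E3), relative cell complexes are h-cofibrations in $\mathcal M$, hence in $\mathcal N$. They are therefore closed embeddings on every space $X(\mathcal V,V)$; for spectra see [LMS, §I.8 and Appendix]. Colimits of transfinite sequences of such maps are formed spacewise, because loop functors commute with them. Every space is small with respect to embeddings [Ho, 2.4.1], and an object of $\mathcal M$ is determined by a set of spaces with structure maps. So every object of $\mathcal M$ is small with respect to these maps. Assumption 1 follows by adjunction.

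2. The cotensor with $[0,1]$ in $\mathcal M$ is lax symmetric monoidal through the diagonal of $[0,1]$. The evaluations and the constant path map are monoidal, so the path object lifts to algebras. The enriched right adjoint $F$ preserves cotensors.

3. By Proposition 3.3, $\widehat A$ is an algebra over the operad $\widehat{\mathcal P}$. Restriction along $\mathcal P\to\widehat{\mathcal P}$ makes $A\to\widehat A$ a natural map of $\mathcal P$-algebras. It has the required properties by Proposition 3.3 and Lemma 2.1(b). ∎

## 5. The comparison functor

### 5.1. Orthogonal objects

Fix $\rho:H\to G$ and a complete $H$-universe $\mathcal V$. Consider the poset of non-zero faithful finite-dimensional subrepresentations $W\subset\mathcal V$. It is cofinal among all finite-dimensional subspaces.

A *system* is a diagram of $H$-spaces on this poset in the unstable setting, and an $H$-prespectrum indexed on it in the stable setting. A map of systems is an *equivalence* if it induces an $H$-weak equivalence on homotopy colimits, respectively an isomorphism on equivariant stable homotopy groups for all closed subgroups of $H$. Levelwise $H$-weak equivalences are equivalences.

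An object $A\in\mathcal C$ gives the system $W\mapsto A(W)$, with $H$ acting diagonally through $\rho$ and $W$. A map in $\mathcal C$ is a *global equivalence* if it induces equivalences of systems for all $(H,\rho,\mathcal V)$. For $G=1$ this is the notion of [S1].

An object $X\in\mathcal N$ gives the system $W\mapsto X(\mathcal V,W)$. These systems detect the global equivalences of $\mathcal N$. Unstably this is clear, since they are constant. Stably it holds because a map of $H$-spectra induces isomorphisms on all equivariant homotopy groups if and only if it is a spacewise $H$-weak equivalence [LMS, I.4.6].

A map $p:A\to B$ in $\mathcal C$ is a *positive fibration* if the following two conditions hold for all $(H,\rho)$, all faithful $H$-representations $V\neq0$ and all $H$-representations $W$:

- $p(V)^H$ is a Serre fibration;
- the square formed by $p$ and the natural map
$$A(V)^H\to(\Omega^WA(V\oplus W))^H\tag{3}$$
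is homotopy cartesian.

In the unstable setting, $\Omega^W$ is omitted. For $G=1$ these are the fibrations of the positive global model structures [S1, Propositions 1.2.23 and 4.3.33].

### 5.2. The functors

We recall constructions from [Li, §§8–9] and [MM, Chapter I]. Fix a unit vector $e\in U$. For $A\in\mathcal C$, form the following coends over the indexing category of $\mathcal C$, with $\times$ replaced by $\wedge$ in the stable setting:
$$QA=\int^V E_{V\otimes U,\,V\otimes e}\times A(V),\qquad A_\infty=\int^V E_{V,V}\times A(V).$$
Thus $A_\infty[\mathcal V]$ is $\operatorname{colim}_{W\subset\mathcal V}A(W)$, respectively the spectrification of $\{A(W)\}_{W\subset \mathcal V}$. There are canonical maps $c:A(W)\to A_\infty(\mathcal V,W)$. Restriction of embeddings along $v\mapsto v\otimes e$ defines a natural map $\xi:QA\to A_\infty$.

Put $N=JQ$. This functor is strong symmetric monoidal. Indeed, on representable objects the structure map of $Q$ is the isomorphism (1), or is $\lambda$ if one of the two vector spaces is zero, and $J$ inverts $\lambda$. Its right adjoint is $N^\#=Q^\#F$, where $Q^\#$ is right adjoint to $Q$ and satisfies
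$$(Q^\#X)(V)=X(V\otimes U,V\otimes e)\qquad(V\neq0).\tag{4}$$

Unstably, points of $QA[\mathcal V]$ are classes $[\psi,x]$ with $\psi\in\mathbf L(V\otimes U,\mathcal V)$ and $x\in A(V)$. Points of $A_\infty[\mathcal V]$ are classes $[\varphi,x]$ with $\varphi\in\mathbf L(V,\mathcal V)$.

Stably, the two objects are the spectrifications of the corresponding coends of prespectra. In level $W$, a representative has one more coordinate $w$, lying in $W-\psi(V\otimes e)$, respectively $W-\varphi V$.

Define
$$\tau:A_\infty(\mathcal V,W)\to QA(\mathcal V\otimes U,W\otimes e),\qquad[\varphi,x]\mapsto[\varphi\otimes U,x].$$
Stably, we send the extra coordinate $w$ to $w\otimes e$. This gives a map of prespectra indexed on $\mathcal V$. Its target $W\mapsto QA(\mathcal V\otimes U,W\otimes e)$ is a spectrum, so it extends uniquely over the spectrification.

**Lemma 5.1.** *For every $A\in\mathcal C$, the map $\xi:QA\to A_\infty$ is a global equivalence. For every complete index $(H,\rho,\mathcal V,W)$, the map $\tau$ is an $H$-weak equivalence.*

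*Proof.* Let $i:\mathcal V\to\mathcal V\otimes U$ be $v\mapsto v\otimes e$. Clearly $\xi\tau=i_*$. We show that $\tau\xi$ is homotopic to $i_*$.

For $0\le\theta\le\pi/2$, define a linear isometric embedding $\beta_\theta:U\to U\otimes U$ by
$$\beta_\theta(e)=e\otimes e,\qquad\beta_\theta(u)=\cos\theta\,(u\otimes e)+\sin\theta\,(e\otimes u)\quad\text{for }u\perp e.$$
For $\psi:V\otimes U\to\mathcal V$, let $\psi_\theta$ be the composite
$$V\otimes U\xrightarrow{V\otimes\beta_\theta}V\otimes U\otimes U\xrightarrow{\psi\otimes U}\mathcal V\otimes U.$$
This construction is continuous, and natural in both $V$ and $\mathcal V$. It satisfies
$$\psi_0=i\psi,\qquad\psi_{\pi/2}(v\otimes u)=\psi(v\otimes e)\otimes u,\qquad\psi_\theta(v\otimes e)=\psi(v\otimes e)\otimes e.$$
By naturality in $V$ and the first two identities, $[\psi,x]\mapsto[\psi_\theta,x]$ is a well-defined homotopy from $i_*$ to $\tau\xi$.

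In the stable setting, we again send $w$ to $w\otimes e$. The third identity says that $\psi_\theta$ agrees with $i\psi$ on $V\otimes e$ for all $\theta$. So the formula defines maps of Thom spaces that respect the coend relations and the structure maps. This is a homotopy of maps of prespectra into a spectrum, and it extends uniquely over the spectrification.

By naturality in $\mathcal V$ and $A$, all these maps and homotopies are $H$-equivariant. Let $s$ be the given index and $t=(H,\rho,\mathcal V\otimes U,W\otimes e)$. In the sequence
$$(QA)_s\xrightarrow{\xi}(A_\infty)_s\xrightarrow{\tau}(QA)_t\xrightarrow{\xi}(A_\infty)_t,$$
both twofold composites are homotopy equivalences by Lemma 2.1(a). Hence so are all three maps. Applying this to the closed subgroups of $H$ completes the proof. ∎

**Lemma 5.2.** *If $A$ is closed, then $c:A(W)\to A_\infty(\mathcal V,W)$ is an equivalence of systems. Consequently $N$ preserves global equivalences between closed objects.*

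*Proof.* Fixed points and maps from compact spaces commute with sequential colimits along closed embeddings. In the unstable setting this proves the first claim.

In the stable setting, the adjoint structure maps are also closed embeddings. This is because $\Omega$ preserves closed embeddings and $Z\to\Omega\Sigma Z$ is always one. So the spectrification is given by
$$A_\infty(\mathcal V,W)=\operatorname{colim}_{W'}\Omega^{W'-W}A(W')$$
[LMS, §I.2], a colimit along closed embeddings. The same observation shows that $c$ is an isomorphism on equivariant homotopy groups.

The second claim follows from the natural global equivalences $NA\to QA\to A_\infty$ of Lemmas 2.1(b) and 5.1. ∎

**Proposition 5.3.** *Let $A\in\mathcal C$ be closed, and let $M\in\mathcal M$ be such that $FM$ is local. A map $NA\to M$ is a global equivalence if and only if its adjoint $A\to N^\#M$ is.*

*Proof.* Put $X=FM$. By Lemma 2.1(b), the given map is a global equivalence if and only if its adjoint $g:QA\to X$ is. Let $g^\flat:A\to Q^\#X$ be adjoint to $g$. For each $(H,\rho,\mathcal V)$ with $\mathcal V$ complete, there is a square of systems
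$$\begin{array}{ccc}
A(W)&\xrightarrow{\ \tau c\ }&QA(\mathcal V\otimes U,W\otimes e)\\
{\scriptstyle g^\flat}\downarrow&&\downarrow{\scriptstyle g}\\
X(W\otimes U,W\otimes e)&\longrightarrow&X(\mathcal V\otimes U,W\otimes e).
\end{array}$$
It commutes, since both composites send $x$ to $g[\mathrm{incl}\otimes U,x]$.

The top map is an equivalence by Lemmas 5.1 and 5.2. The bottom map is a levelwise $H$-weak equivalence, because $X$ is local and $W\otimes U$ is a faithful universe for every closed subgroup of $H$. By Lemma 2.1(a), the right map is an equivalence if and only if $QA(\mathcal V,-)\to X(\mathcal V,-)$ is. So $g^\flat$ is a global equivalence if and only if $g$ is. ∎

**Lemma 5.4.** *The functor $Q^\#$ takes level equivalences to global equivalences, and global fibrations to positive fibrations.*

*Proof.* The first claim and the Serre fibration condition follow from (4). For $A=Q^\#X$, the map (3) is the map $X_s\to X_t$ induced by
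$$(H,\rho,V\otimes U,V\otimes e)\to(H,\rho,(V\oplus W)\otimes U,V\otimes e).$$
Stably, this identification uses the structure homeomorphisms of $X[(V\oplus W)\otimes U]$. So the required squares are homotopy cartesian by the definition of a global fibration. ∎

## 6. Proof of Theorem B

Let $\mathbf y_V\in\mathcal C$ be the object represented by $V$, so that $\mathbf y_V\boxtimes\mathbf y_W\cong\mathbf y_{V\oplus W}$. A *cell algebra* is an $\mathcal O$-algebra obtained from the initial one by a transfinite composite of cobase changes of free algebra maps on the maps
$$i_k\cdot(G\cdot\mathbf y_V)/H.\tag{5}$$
Here $H$ acts on $G$ through some $\rho$, and $V\neq0$ is a faithful $H$-representation.

**Proposition 6.1.** *If all $\mathcal O(n)$ are closed, then every retract of a cell algebra is closed.*

*Proof.* Closed embeddings are preserved by cobase change, transfinite composition, retracts, pushout products, suspension, and passage to orbits under a compact Lie group. Orbit projections for such groups are closed maps. See [S1, Appendices A and B].

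Write $Y_n=Y(\mathbb R^n)$. Let $\Sigma$ be the identity in the unstable setting and suspension in the stable setting. Then $Y$ is closed if and only if all the maps $\Sigma Y_n\to Y_{n+1}$ are closed embeddings.

*Step 1: if $Y$ is closed, so is $\mathbf y_V\boxtimes Y$.* Let $d=\dim V$. Below level $d$, this object is empty, respectively a point. In level $d+n$ it is $O(d+n)\cdot_{O(n)}Y_n$. Its structure map is the composite
$$O(d+n)\cdot_{O(n)}\Sigma Y_n\to O(d+n)\cdot_{O(n)}Y_{n+1}\to O(d+n+1)\cdot_{O(n+1)}Y_{n+1}.$$
The first map is a closed embedding because $Y$ is closed. The second is injective because $O(d+n)\cap O(n+1)=O(n)$, and it is closed because orbit projections are.

*Step 2.* Call $Y\to Y'$ *relatively closed* if all the maps
$$\Sigma Y'_n\cup_{\Sigma Y_n}Y_{n+1}\to Y'_{n+1}$$
are closed embeddings. This class is stable under cobase change and transfinite composition. If $Y$ is closed and $Y\to Y'$ is relatively closed, then $Y'$ is closed: its structure map is a cobase change of that of $Y$, followed by the displayed map.

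Let $Z$ be a closed object with an action of a compact Lie group $\Gamma$. Let $K'\subset K$ be a pair of compact $\Gamma$-spaces. Then
$$(K'\cdot Z)/\Gamma\to(K\cdot Z)/\Gamma\tag{6}$$
is relatively closed. Indeed, the map to be tested is obtained by taking $\Gamma$-orbits of the pushout product of $K'\subset K$ and $\Sigma Z_n\to Z_{n+1}$.

*Step 3.* We show by transfinite induction over the cells of $A$ that $\mathcal O(m)\to\mathcal O_A(m)$ is relatively closed for all $m$. By Step 2, this implies that all $\mathcal O_A(m)$ are closed. The initial and limit stages follow from (E1).

Let $B$ be obtained from $A$ by attaching a cell $f$ of the form (5). Then $\mathcal O_A(m+n)\boxtimes_{\Sigma_n}f^{\square n}$ has the form (6), with
$$\Gamma=\Sigma_n\wr H,\qquad Z=\mathbf y_{V^n}\boxtimes\mathcal O_A(m+n),$$
$$K=G^n\times(D^k)^n,\qquad K'=G^n\times\partial((D^k)^n).$$
The object $Z$ is closed by the induction hypothesis and Step 1. So (E2) and Step 2 show that $\mathcal O_A(m)\to\mathcal O_B(m)$ is relatively closed. This completes the induction.

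Taking $m=0$ shows that cell algebras are closed, and closedness passes to retracts. ∎

**Proof of Theorem B.** Since $N$ is strong symmetric monoidal, the adjunction lifts to algebras, and both lifted functors are computed on underlying objects.

By (E3), cell attachments of $\mathcal O$-algebras are h-cofibrations in $\mathcal C$, hence levelwise closed embeddings. So the small object argument applies to the maps (5). It gives a functorial map $A^c\to A$ from a cell algebra such that $A^c(V)^H\to A(V)^H$ is an acyclic Serre fibration for all $(H,\rho)$ and all faithful $V\neq0$. This map is a global equivalence and a positive fibration. By Proposition 6.1, $A^c$ is closed.

Consider the functors
$$A\mapsto N(A^c),\qquad M\mapsto N^\#\widehat M.$$
The first preserves global equivalences by Lemma 5.2. The second does so by Proposition 3.3 and Lemmas 2.1 and 5.4. There are natural zigzags of algebra maps
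$$A\leftarrow A^c\to N^\#\widehat{N(A^c)},\qquad N\big((N^\#\widehat M)^c\big)\to\widehat M\leftarrow M.$$
The left-pointing maps are global equivalences by construction. The right-pointing maps are adjoint to global equivalences, so they are global equivalences by Proposition 5.3. Hence the two functors induce inverse equivalences of localizations.

Now suppose that the model structure on $\mathrm{Alg}_{\mathcal O}(\mathcal C)$ exists. By Lemmas 2.1 and 5.4, $N^\#$ is a right Quillen functor. A cofibrant algebra $A$ is a retract of $A^c$, so it is closed. Proposition 5.3 is then exactly the defining condition for a Quillen equivalence. ∎

## 7. Proofs of Theorem C and Corollary D

**Proof of Theorem C.** The product on $\mathcal N$ is not unital, so we enlarge the category. Let $\mathcal N^+$ be the category of continuous functors to $G$-spaces from the inner product spaces of dimension $0$ or $\aleph_0$. It is closed symmetric monoidal under Day convolution for $\oplus$.

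An $\mathcal O$-algebra in $\mathcal N^+$ is given by natural maps
$$\mathcal O(n)\times X[\mathcal V_1]\times\dots\times X[\mathcal V_n]\to X[\mathcal V_1\oplus\dots\oplus\mathcal V_n]$$
that are associative, unital and equivariant. Let $\mathcal B$ be the full subcategory of algebras for which $\mathcal O(0)\to X[0]$ is a homeomorphism.

For an object of $\mathcal B$, the operations with some $\mathcal V_i=0$ are determined by inserting constants in $\mathcal O$. The remaining data amount to maps
$$\mathcal O(n)\times\mathcal L(n)\times X[U]^n\to X[U]\qquad(n\geq0)$$
satisfying the axioms of an operad action. So $\mathcal B$ is equivalent to the category of $(\mathcal O\times\mathcal L(\bullet))$-algebras.

The subcategory $\mathcal B$ is coreflective: the coreflection replaces $X[0]$ by $\mathcal O(0)$ and keeps all other values. It is therefore closed under colimits. It contains the free algebras on objects of $\mathcal N$, extended by $X[0]=\emptyset$.

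We apply Lemma 4.1 to the forgetful functor $\mathcal B\to\mathcal N$. Assumption 1 follows from (E3) in $\mathcal N^+$, as in the proof of Theorem A. Assumption 2 is clear. For assumption 3, extend $R$ to $\mathcal N^+$ by putting $T0=0$. The extension is lax symmetric monoidal through $\mu$, the map $\eta$ is monoidal, and the value at $0$ is unchanged. So $R$ and $\eta$ lift to $\mathcal B$, and Proposition 3.2 applies. This gives the model structure.

Restriction to universes followed by $J$ is an enriched left adjoint $\mathcal N^+\to\mathcal M$. It is strong symmetric monoidal, by the same check on representables as for $N$. So it induces an adjunction on $\mathcal O$-algebras. Composing with the coreflection gives an adjunction $\mathcal B\rightleftarrows\mathrm{Alg}_{\mathcal O}(\mathcal M)$ that is $(J,F)$ on underlying objects.

This is a Quillen adjunction by the definition of the fibrations and Lemma 2.1(b). By the same lemma, a map $JX\to M$ is a global equivalence if and only if its adjoint is. So it is a Quillen equivalence. ∎

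**Proof of Corollary D.** The functor $N$ preserves the unit and tensors. So it carries a topological operad, viewed in $\mathcal C$, to the same operad viewed in $\mathcal M$.

(1) Apply Theorems A, B and C to the commutative operad. If $j$ is an acyclic cofibration of ∗-modules, then the free map $\coprod_n j^{\boxtimes n}/\Sigma_n$ is an acyclic cofibration of commutative monoids. Hence each summand is a global equivalence.

(2) Apply Theorems A and B to the trivial operad. It remains to check that the model structure is monoidal.

By formula (1), $E_s\boxtimes E_{s'}\cong E_{s\oplus s'}$, where $s\oplus s'$ has group $H\times H'$, universe $\mathcal V\oplus\mathcal V'$ and subspace $V\oplus V'$. Likewise $c_f\boxtimes E_{s'}\cong c_{f\oplus s'}$. So, up to isomorphism,
$$\mathcal I\,\square\,\mathcal I\subset\mathcal I,\qquad\mathcal I'\,\square\,\mathcal I\subset\mathcal I'.$$
Applying $J$ gives the pushout product axiom.

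For the unit axiom, let $o$ be the index with trivial group, universe $U$ and subspace $0$. Then $E_o[\mathcal V]=\Sigma^\infty\mathbf L(U,\mathcal V)_+$. The space $\mathbf L(U,\mathcal V)$ is equivariantly contractible when $\mathcal V$ is complete [LMS, II.1.5]. So $JE_o\to S$ is a cofibrant replacement.

The induced map $JE_o\boxtimes JE_s\to JE_s$ is $Jf^*$ for the morphism of indices $f:s\to o\oplus s$. For a finite CW complex $K$, the map $K\cdot Jf^*$ is the acyclic cofibration $K\cdot Jc_f$ followed by a homotopy equivalence.

Thus $JE_o\boxtimes X\to X$ is a transformation of left Quillen functors that is a weak equivalence on the sources and targets of the generating cofibrations. These objects are cofibrant, so cell induction shows that it is a weak equivalence for every cofibrant $X$.

(3) Apply Theorems A and B to the commutative operad in the stable setting. Commutative $S$-algebras are the $E_\infty$ ring spectra that are $S$-modules. For any $E_\infty$ ring spectrum $A$, the object $JA$ is a commutative $S$-algebra, and $\lambda:JA\to A$ is a map of $E_\infty$ ring spectra [EKMM, II.3–II.4]. By Lemma 2.1(b), $J$ and the inclusion induce inverse equivalences of localizations. ∎
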